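\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=0.8in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}

\title{Maximum spectral radius of subgraphs of $K_{p,q}$ with given size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spectral radius of a graph is the largest eigenvalue of its adjacency matrix. In 2008, Bhattacharya, Friedland and Peled asked which non-complete bipartite subgraphs of $K_{p,q}$ with $e$ edges have the largest spectral radius. They conjectured that an extremal graph is obtained from a complete bipartite graph by adding one vertex. Cheng, Liu and Weng later found counterexamples. We solve the problem for all $p$, $q$ and $e$. Every extremal graph either has the conjectured form, or is obtained from a complete bipartite graph by deleting one edge and attaching a pendant edge, and a comparison of two explicit integers decides which case occurs. When complete bipartite graphs are admitted, the conjectured form is always correct. As a consequence, we determine the maximum spread of a bipartite graph of given order and size.
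\end{abstract}

\section{Introduction}

For a graph $G$, let $\lambda_1(G)$ be the largest eigenvalue of its adjacency matrix, called the \textit{spectral radius} of $G$. The \textit{spread} of $G$ is the distance between its two extreme eigenvalues. The spectrum of a bipartite graph is symmetric about zero, so its spread is $2\lambda_1(G)$. A bipartite graph with $e$ edges satisfies $\lambda_1(G)\le\sqrt e$, with equality only if it is complete bipartite apart from isolated vertices.

The problem of maximizing $\lambda_1$ over graphs with a given number of edges goes back to Brualdi and Hoffman~\cite{BH}. Rowlinson~\cite{Row} proved their conjecture that the maximum is attained by a clique with at most one further vertex. The version for connected graphs of given order and size was posed by Brualdi and Solheid~\cite{BS}. A large range of it was settled by Damnjanovi\'c~\cite{Dam}, and a complete solution was recently given by Stevanovi\'c~\cite{Ste}. This paper concerns the bipartite version.

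Let $\cC(p,q,e)$ be the family of graphs with $e$ edges and no isolated vertices that are isomorphic to a subgraph of $K_{p,q}$. Let $\cK(p,q,e)$ consist of the members of $\cC(p,q,e)$ that are not complete bipartite. A graph is \textit{extremal} in a family if it has the largest spectral radius in that family. We say that a pair $(a,b)$ \textit{fits} if $K_{a,b}$ is isomorphic to a subgraph of $K_{p,q}$. Two kinds of graphs will appear.
\begin{itemize}
\item For $1\le s\le e$, write $e=st+b$ with $0\le b<s$. Let $H_{e,s}$ be obtained from $K_{s,t}$ by adding a vertex adjacent to $b$ vertices of the part of size $s$. No vertex is added if $b=0$. This graph has parts of sizes $s$ and $\lceil e/s\rceil$. Put
\[\omega_e(s)=t\,b\,(s-b).\]
\item For $s,t\ge2$, take an edge $uv$ of $K_{s,t}$ with $u$ in the part of size $s$. Let $K^{\pm}_{s,t}$ be obtained by deleting $uv$ and attaching a pendant edge to another vertex of that part. This graph has $st$ edges and parts of sizes $s$ and $t+1$. Put
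\[\nu(s,t)=2st-s-2t.\]
\end{itemize}

Bhattacharya, Friedland and Peled~\cite{BFP} asked for the extremal graphs in $\cK(p,q,e)$, and conjectured that one of them is always of the form $H_{e,s}$. They proved this for some families of parameters. Chen, Fu, Kim, Stehr and Watts~\cite{CFKSW} treated $e=pq-2$, and Liu and Weng~\cite{LW} treated the case in which fewer than $\min\{p,q\}$ edges of $K_{p,q}$ are missing. Cheng, Fan and Weng~\cite{CFW} studied the problem without bounds on the parts, when $e-1$ and $e+1$ are not twin primes. Yu, Geng and Li~\cite{YGL} studied an analogue for the $A_\alpha$-matrix. Cheng, Liu and Weng~\cite{CLW} disproved the conjecture by showing that a graph $K^\pm_{s,t}$ can beat every available $H_{e,s}$. Their examples do not affect the weak form of the conjecture, in which $\cK(p,q,e)$ is replaced by $\cC(p,q,e)$. To our knowledge, both the weak form and the original problem have remained open.

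We settle both. Our first theorem proves the weak form.

\begin{theorem}\label{thm:weak}
Let $p,q\ge1$ and $1\le e\le pq$, and let
\[\omega_0=\min\{\omega_e(s): 1\le s\le e,\ (s,\lceil e/s\rceil)\text{ fits}\}.\]
The extremal graphs in $\cC(p,q,e)$ are exactly the graphs $H_{e,s}$ for which $s$ attains this minimum. Their spectral radius is
\[\sqrt{\frac{e+\sqrt{e^2-4\omega_0}}{2}}.\]
\end{theorem}

The second theorem solves the original problem. We omit $e=2$, where the only graph is a matching. The minimum of an empty set is taken to be $\infty$.

\begin{theorem}\label{thm:main}
Let $p,q\ge2$ and $3\le e<pq$, and let
\begin{align*}
\omega&=\min\{\omega_e(s): 1\le s\le e,\ s\nmid e,\ (s,\lceil e/s\rceil)\text{ fits}\},\\
\nu&=\min\{\nu(s,t): st=e,\ s\ge3,\ t\ge2,\ (s,t+1)\text{ fits}\}.
\end{align*}
\begin{enumerate}
\item If $\omega<\nu$, then the extremal graphs in $\cK(p,q,e)$ are exactly the graphs $H_{e,s}$ for which $s$ attains the first minimum. The square of their spectral radius is the larger root of $x^2-ex+\omega$.
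\item If $\omega\ge\nu$, then the extremal graphs in $\cK(p,q,e)$ are exactly the graphs $K^\pm_{s,t}$ for which $(s,t)$ attains the second minimum. The square of their spectral radius is the largest root of $x^3-ex^2+\nu x-(\nu-e+2)$.
\end{enumerate}
The conjecture of Bhattacharya, Friedland and Peled holds for $(p,q,e)$ if and only if $\omega<\nu$. In particular, it holds whenever $K_{p,q}$ has no complete bipartite subgraph with exactly $e$ edges.
\end{theorem}

Table~\ref{tab:values} illustrates Theorem~\ref{thm:main}. Among the sizes listed, the conjecture fails only at $e=15$.

\begin{table}[hbt]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}
\hline
$e$ & 9 & 10 & 11 & 12 & 13 & 14 & 15 & 16 & 17\\
\hline
$\omega$ & 4 & 6 & 5 & 12 & 8 & 8 & 18 & 10 & 10\\
\hline
$\nu$ & 9 & 11 & $\infty$ & 13 & $\infty$ & $\infty$ & 17 & $\infty$ & $\infty$\\
\hline
\end{tabular}
\caption{The integers $\omega$ and $\nu$ when $p=3$ and $q=6$.}
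\label{tab:values}
\end{table}

Gregory, Hershkowitz and Kirkland~\cite{GHK} raised the problem of maximizing the spread for given order and size, and Breen, Riasanovsky, Tait and Urschel~\cite{BRTU} estimated the maximum over bipartite graphs. Theorem~\ref{thm:weak} gives this bipartite maximum exactly. Below, the \textit{energy} of a graph is the sum of the absolute values of its eigenvalues.

\begin{corollary}\label{cor:spread}
Let $1\le e\le n^2/4$, and let $\omega_1=\min\{\omega_e(s):1\le s\le e,\ s+\lceil e/s\rceil\le n\}$. Among bipartite graphs with $n$ vertices and $e$ edges, the maximum spread and the minimum energy are
\[\sqrt{2e+2\sqrt{e^2-4\omega_1}}\qquad\text{and}\qquad 2\sqrt{e+2\sqrt{\omega_1}},\]
respectively. Each is attained exactly by the graphs $H_{e,s}$ for which $s$ attains the minimum defining $\omega_1$, together with isolated vertices. For every $k\ge 2$, these are also exactly the graphs with the most closed walks of length $2k$.
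\end{corollary}

Our method comes from the work of Linz, Lu and Wang~\cite{LLW} on the spread of $K_{2,t}$-minor-free graphs, which builds on~\cite{LLLW}. For a graph with a dominating vertex, they expand the eigenvector in a geometric series and obtain an equation for the eigenvalue whose coefficients count walks. The structure of the extremal graph is then read off from the gap between a sum of squared degrees and its largest possible value. Zhang~\cite{Zha} developed related series for complete multipartite graphs with added edges. Here a complete bipartite subgraph with the most edges takes the place of the dominating vertex, and the gap is the quantity $\varphi$ in Lemma~\ref{lem:tail}. We bound the whole tail of the series instead of truncating it, so no parameter needs to be large.

Section~\ref{sec:lemmas} derives the walk equation and the inequalities used with it. In Section~\ref{sec:proof}, we show that every extremal graph is of one of the two kinds above, and then compare these graphs.

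\section{Notations and lemmas}\label{sec:lemmas}

Write $\mu(G)=\lambda_1(G)^2$. If $M$ is the biadjacency matrix of a bipartite graph $G$, then $\mu(G)$ is the largest eigenvalue of $MM'$, where $M'$ is the transpose of $M$. We call the vertices of the two parts \textit{rows} and \textit{columns}. We write $\one$ for an all-ones vector and $\|A\|$ for the operator norm of a matrix $A$.

A \textit{chain graph} is a bipartite graph in which the neighborhoods of the rows are nested. When its rows and columns are listed in order of decreasing degree, the ones of $M$ form a Young diagram. The reduction to chain graphs is due to Bhattacharya, Friedland and Peled~\cite{BFP}; see also~\cite{BCRS}. We include a proof because, in $\cK(p,q,e)$, the reduction must not produce a complete bipartite graph.

\begin{lemma}\label{lem:chain}
If $G$ is extremal in $\cC(p,q,e)$, or if $e\ge3$ and $G$ is extremal in $\cK(p,q,e)$, then $G$ is a chain graph.
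\end{lemma}

\begin{proof}
Fix a copy of $G$ in $K_{p,q}$, with biadjacency matrix $M$ and row degrees $r_i\ge1$. Suppose that $G$ is not a chain graph. Move the ones in every row to the leftmost positions and delete empty columns. This gives a graph $G_1\in\cC(p,q,e)$ with biadjacency matrix $M_1$, and
\[(MM')_{ij}\le\min\{r_i,r_j\}=(M_1M_1')_{ij}.\]
The inequality is strict for some $i,j$, and $M_1M_1'$ has positive entries. The Perron--Frobenius theorem gives $\mu(G_1)>\mu(G)$. This is a contradiction unless the family is $\cK(p,q,e)$ and $G_1$ is complete bipartite. In that case all rows of $G$ have the same degree. By symmetry, so do all columns.

Say that $G$ has $s$ rows of degree $t$, and that its columns have degree $d$. Since $G$ is not complete bipartite, $d\le s-1$ and there are at least $t+1$ columns. Thus $\mu(G)=td\le t(s-1)$. Consider the chain graph with $s$ rows of degrees $t+1,t,\dots,t,t-1$, the last row being deleted if $t=1$. It belongs to $\cK(p,q,e)$ because $e\ge3$. It is connected and properly contains $K_{s-1,t}$, so its value of $\mu$ exceeds $t(s-1)$. This is again a contradiction.
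\end{proof}

We next consider a graph $G$ obtained from $K_{P,Q}$, with parts $X$ and $Y$ of sizes $P,Q\ge1$, by adding new vertices. Each new vertex has a nonempty neighborhood contained in $X$ or in $Y$. Let $R$ be the biadjacency matrix between $X$ and the new vertices attached to $X$, and let $A=RR'$. Thus $A$ is a $P\times P$ matrix, and $A=0$ if no vertex is attached to $X$. Define the $Q\times Q$ matrix $B$ in the same way from $Y$. For $x>\|A\|$, put
\[W_A(x)=\sum_{k=0}^\infty \frac{\one'A^k\one}{x^k}=x\,\one'(xI-A)^{-1}\one,\]
and define $W_B$ likewise. The coefficient $\one'A^k\one$ counts the walks of length $2k$ that start in $X$ and use only edges between $X$ and new vertices. Note that $W_A(x)\ge P$ and $W_B(x)\ge Q$.

\begin{lemma}\label{lem:walk}
The number $\mu=\mu(G)$ satisfies $\mu>\max\{\|A\|,\|B\|\}$ and
\begin{equation}\label{eq:walk}
\mu=W_A(\mu)\,W_B(\mu).
\end{equation}
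Moreover, for $x>\max\{\|A\|,\|B\|\}$, the difference $W_A(x)W_B(x)-x$ has the same sign as $\mu-x$.
\end{lemma}

\begin{proof}
The graph with biadjacency matrix $R$ is a proper subgraph of the connected graph $G$, so $\|A\|<\mu$. Similarly $\|B\|<\mu$.

Let $\lambda=\lambda_1(G)$, and let $\mathbf u$ and $\mathbf v$ be the restrictions of a positive eigenvector to $X$ and $Y$. On the new vertices attached to $X$, this eigenvector equals $R'\mathbf u/\lambda$. The eigenvalue equation on $X$ therefore reads
\[\lambda\mathbf u=(\one'\mathbf v)\one+\lambda^{-1}A\mathbf u.\]
Hence $\mathbf u=\lambda(\one'\mathbf v)(\mu I-A)^{-1}\one$, which gives $\lambda\,\one'\mathbf u=W_A(\mu)\,\one'\mathbf v$. In the same way, $\lambda\,\one'\mathbf v=W_B(\mu)\,\one'\mathbf u$. Multiplying these two identities gives \eqref{eq:walk}. The last assertion holds because $W_A$ and $W_B$ are positive and nonincreasing.
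\end{proof}

\begin{lemma}\label{lem:tail}
Let $c_1,\dots,c_\ell$ be the degrees of the new vertices attached to $X$, and put
\[\alpha=\sum_{j=1}^\ell c_j,\qquad \varphi=\sum_{j=1}^\ell c_j(P-c_j).\]
For $x>\|A\|$, we have $(x-\alpha)W_A(x)\le Px-\varphi$, with equality if $\ell\le1$.
\end{lemma}

\begin{proof}
Let $a_k=\one'A^k\one$. Then $a_0=P$ and $a_1=\sum_j c_j^2=P\alpha-\varphi$. The matrix $A$ is positive semidefinite with trace $\alpha$, so its eigenvalues lie in $[0,\alpha]$. Consequently $a_{k+1}\le\alpha a_k$ for all $k\ge1$, and
\[(x-\alpha)W_A(x)=xa_0+\sum_{k=0}^\infty\frac{a_{k+1}-\alpha a_k}{x^k}\le Px+a_1-\alpha P=Px-\varphi.\]
If $\ell\le1$, then $A^2=\alpha A$ and equality holds.
\end{proof}

In particular, if a single vertex of degree $c$ is attached to $X$, then $W_A(x)$ equals
\begin{equation}\label{eq:g}
g_P(c,x):=\frac{Px-c(P-c)}{x-c}=P+\frac{c^2}{x-c}.
\end{equation}
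With $c=0$, this formula also covers the case in which nothing is attached. We use it to compute the spectral radii of the candidates. The quadratic equation below already appears in~\cite{BFP}.

\begin{lemma}\label{lem:candidates}
\leavevmode
\begin{enumerate}
\item The number $\mu=\mu(H_{e,s})$ satisfies $\mu\ge e/2$ and $\mu(e-\mu)=\omega_e(s)$.
\item Let $s,t\ge2$ and $e=st$. The number $\mu=\mu(K^\pm_{s,t})$ is the largest root of
\[x^3-ex^2+\nu(s,t)\,x-(\nu(s,t)-e+2).\]
It satisfies $\mu\ge e/2$ and $\nu(s,t)-1<\mu(e-\mu)\le\nu(s,t)$. The last inequality is strict if $s\ge3$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $H_{e,s}$, write $e=st+b$ with $0\le b<s$. Equation \eqref{eq:walk} becomes $\mu=t\,g_s(b,\mu)$, which rearranges to $\mu(e-\mu)=tb(s-b)$. Also $\mu\ge\mu(K_{s,t})=st\ge e/2$.

The graph $K^\pm_{s,t}$ arises from $K_{s-1,t}$ by attaching a vertex of degree $1$ to the first part and a vertex of degree $t-1$ to the second. By Lemma~\ref{lem:walk}, $\mu$ is the only root greater than $t-1$ of
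\[x(x-1)(x-t+1)-\bigl((s-1)x-(s-2)\bigr)\bigl(tx-(t-1)\bigr).\]
This polynomial equals $x^3-ex^2+\nu(s,t)x-(s-2)(t-1)$, and $(s-2)(t-1)=\nu(s,t)-e+2$. It follows that
\[\mu(e-\mu)=\nu(s,t)-\frac{(s-2)(t-1)}{\mu}.\]
Since $K^\pm_{s,t}$ contains $K_{s,t-1}$, we have $\mu\ge s(t-1)\ge e/2$. The remaining assertions follow.
\end{proof}

The next lemma will allow us to pack several new vertices on the same side into vertices of full degree and one remainder.

\begin{lemma}\label{lem:pack}
Let $P,Q\ge1$ and $\ell\ge2$, and let $c_1,\dots,c_\ell$ be positive integers, each at most $PQ/(Q+1)$. Write $\sum_j c_j=kP+b$ with $0\le b<P$. Then
\[Q\sum_{j=1}^\ell c_j(P-c_j)>(Q+k)\,b(P-b).\]
\end{lemma}

\begin{proof}
Put $\eta_j=c_j/P$, $z=b/P$, $\varepsilon=1/(Q+1)$ and $\theta=1-\varepsilon=Q\varepsilon$. Then $0<\eta_j\le\theta$ and $\sum_j\eta_j=k+z$. With $f(\eta)=\eta(1-\eta)$ and $\Sigma=\sum_jf(\eta_j)$, we must show that
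\[Q\Sigma>(Q+k)f(z).\]
If $k=0$, this holds because $\sum_j\eta_j^2<(\sum_j\eta_j)^2$. Assume that $k\ge1$. Since $1-\eta_j\ge\varepsilon$ for all $j$, we have
\begin{equation}\label{eq:simple}
\Sigma\ge\varepsilon(k+z).
\end{equation}

\medskip\noindent{\bf Case a:} $z\ge\theta$. Here $1-z\le\varepsilon$ and $z<1\le Q$. By \eqref{eq:simple},
\[(Q+k)f(z)\le\varepsilon(Qz+kz)<\varepsilon Q(z+k)\le Q\Sigma.\]

\medskip\noindent{\bf Case b:} $z<\theta$ and $1-z\le(k+1)\varepsilon$. Writing $k+z=(k+1)z+k(1-z)$ in \eqref{eq:simple}, we get
\[Q\Sigma\ge Q(k+1)\varepsilon z+k\theta(1-z)>Qz(1-z)+kz(1-z).\]

\medskip\noindent{\bf Case c:} $1-z>(k+1)\varepsilon$. Put $w=z+k\varepsilon$. Then $z<w<\theta$ and $\sum_j\eta_j=k\theta+w$. By convexity, numbers in $[0,\theta]$ with this sum have sum of squares at most $k\theta^2+w^2$. Hence
\[\Sigma-f(z)\ge kf(\theta)+f(w)-f(z)=k\varepsilon\bigl((\theta-w)+(1-z)\bigr)>k\varepsilon(1-z).\]
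Multiplying by $Q$ gives $Q\Sigma-Qf(z)>k\theta(1-z)\ge kf(z)$.
\end{proof}

Our last lemma will be used to transfer an edge between new vertices on opposite sides.

\begin{lemma}\label{lem:convex}
For fixed $x>P$, the function $c\mapsto\log g_P(c,x)$ is strictly convex on $[0,P]$.
\end{lemma}

\begin{proof}
Write $g(c)=g_P(c,x)$. For $0<c\le P$, formula \eqref{eq:g} gives
\[g\ge c+\frac{c^2}{x-c}=\frac{cx}{x-c},\qquad \frac{dg}{dc}=\frac{c(2x-c)}{(x-c)^2},\qquad \frac{d^2g}{dc^2}=\frac{2x^2}{(x-c)^3}.\]
Since $c(2x-c)\le x^2$ and $2x-c<2x$, we obtain
\[\Bigl(\frac{dg}{dc}\Bigr)^2<\frac{2cx^3}{(x-c)^4}\le g\,\frac{d^2g}{dc^2}.\qedhere\]
\end{proof}

\section{Proof of Theorems \ref{thm:weak} and \ref{thm:main}}\label{sec:proof}

We first determine the possible shapes of an extremal graph, treating both families together.

\begin{lemma}\label{lem:structure}
\leavevmode
\begin{enumerate}
\item Every extremal graph in $\cC(p,q,e)$ is of the form $H_{e,s}$.
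\item For $e\ge3$, every extremal graph in $\cK(p,q,e)$ is of the form $H_{e,s}$, or of the form $K^\pm_{s,t}$ with $s,t\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be extremal in the family under consideration, and let $\mu=\mu(G)$. By Lemma~\ref{lem:chain}, $G$ is a chain graph. Among the rectangles contained in its Young diagram, choose one of largest area. We may take it to consist of the first $P$ rows and the first $Q$ columns, which we denote by $X$ and $Y$. Call the remaining rows and columns \textit{outer}.

Let $c_1\ge\dots\ge c_\ell\ge1$ be the degrees of the outer columns. The diagram contains a $c_j\times(Q+j)$ rectangle, so
\begin{equation}\label{eq:area}
c_j\le\frac{PQ}{Q+j}<P\qquad(1\le j\le\ell).
\end{equation}
Thus every outer column has all its neighbors in $X$. Symmetrically, every outer row has degree less than $Q$ and all its neighbors in $Y$. So $G$ is of the type considered in Lemma~\ref{lem:walk}, and we use the notation $A$, $B$, $\alpha$ and $\varphi$ from Section~\ref{sec:lemmas}. Put $y=W_B(\mu)\ge Q$. Equation \eqref{eq:walk} and Lemma~\ref{lem:tail} give
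\begin{equation}\label{eq:key}
\mu(\mu-\alpha)\le y\,(P\mu-\varphi).
\end{equation}

\begin{claim}\label{cl:one}
If $\ell\ge2$, then the family is $\cK(p,q,e)$ and $G=K^\pm_{P,Q+1}$.
\end{claim}

\begin{proof}
Write $\alpha=kP+b$ with $0\le b<P$. Form $G_1$ by replacing the outer columns with $k$ columns adjacent to all of $X$ and, if $b>0$, one column adjacent to $b$ vertices of $X$. The number of columns does not increase, so $G_1\in\cC(p,q,e)$.

View $G_1$ as obtained from $K_{P,Q+k}$ by adding vertices. Its two walk series at $\mu$ are $g_P(b,\mu)$ and $y+k$, since each of the $k$ new full columns adds a zero row and a zero column to $B$. Both series converge, as $\mu\ge PQ>b$ and $\mu>\|B\|$. By \eqref{eq:area} and Lemma~\ref{lem:pack},
\[Q\bigl(\varphi-b(P-b)\bigr)>k\,b(P-b)\ge0.\]
Since $y\ge Q$, it follows that $y\varphi>(y+k)\,b(P-b)$. Using \eqref{eq:key}, we obtain
\begin{align*}
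(y+k)\bigl(P\mu-b(P-b)\bigr)&>y(P\mu-\varphi)+kP\mu\\
&\ge\mu(\mu-\alpha)+kP\mu=\mu(\mu-b).
\end{align*}
This says that $(y+k)\,g_P(b,\mu)>\mu$. By Lemma~\ref{lem:walk}, $\mu(G_1)>\mu$.

As $G$ is extremal, the family must be $\cK(p,q,e)$ and $G_1$ must be complete bipartite. Therefore $b=0$ and there are no outer rows. In particular, $y=Q$, $k\ge1$ and $e=PT$, where $T=Q+k\ge 2$. By \eqref{eq:area}, $P\ge2$ and $\ell\ge k+1$. The graph $K^\pm_{P,T}$ has $P$ rows and $T+1\le Q+\ell$ columns, so it belongs to $\cK(p,q,e)$. Hence $\mu\ge\mu(K^\pm_{P,T})\ge e/2$. The function $x(e-x)$ is decreasing for $x\ge e/2$, so \eqref{eq:key} and Lemma~\ref{lem:candidates} yield
\begin{equation}\label{eq:exception}
Q\varphi\le\mu(e-\mu)\le\nu(P,T)=2(P-1)(T-1)+P-2.
\end{equation}

Each $c_j$ lies between $1$ and $P-1$, so $\varphi\ge\ell(P-1)$. Then \eqref{eq:exception} gives $Q\ell<2T-1$. On the other hand, \eqref{eq:area} and $\ell\ge2$ give $kP=\alpha<\ell PQ/(Q+1)$. Together,
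\[k(Q+1)<Q\ell\le2Q+2k-2.\]
The outer inequality is equivalent to $(k-2)(Q-1)<0$. Thus $k=1$ and $Q\ge2$, and then $\ell=2$.

The two outer columns now have degrees $P-j$ and $j$ for some $1\le j\le P/2$. Suppose that $j\ge2$. Then $P\ge4$ and $\varphi=2j(P-j)\ge4(P-2)$, so \eqref{eq:exception} gives $2Q(P-3)\le P-2$. This is impossible for $P\ge4$ and $Q\ge2$. Hence $j=1$ and $G=K^\pm_{P,Q+1}$.
\end{proof}

Claim~\ref{cl:one} also applies with rows and columns interchanged. We may therefore assume that there is at most one outer column and at most one outer row. Let their degrees be $c<P$ and $r<Q$, with the value $0$ if the vertex is absent. If $r=0$, then $G=H_{e,P}$. If $c=0$, then $G=H_{e,Q}$. One case remains.

\begin{claim}\label{cl:two}
If $c,r\ge1$, then the family is $\cK(p,q,e)$, and $G$ is $K^\pm_{P+1,Q}$ or $K^\pm_{Q+1,P}$.
\end{claim}

\begin{proof}
Note that $P,Q\ge2$. For $i\in\{-1,0,1\}$, let $G^{(i)}$ be obtained from $K_{P,Q}$ by adding a column of degree $c+i$ attached to $X$ and a row of degree $r-i$ attached to $Y$. A vertex of degree $0$ is omitted. Then $G^{(0)}=G$. Since $G$ has $P+1$ rows and $Q+1$ columns, all three graphs belong to $\cC(p,q,e)$.

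We have $\mu\ge PQ>\max\{P,Q\}$, so we may define
\[h(i)=g_P(c+i,\mu)\,g_Q(r-i,\mu).\]
Equation \eqref{eq:walk} gives $h(0)=\mu$, and Lemma~\ref{lem:convex} gives $h(-1)h(1)>h(0)^2$. Thus $h(i)>\mu$ for some $i\in\{-1,1\}$. For this $i$, Lemma~\ref{lem:walk} shows that $\mu(G^{(i)})>\mu$. Hence the family is $\cK(p,q,e)$ and $G^{(i)}$ is complete bipartite.

If $i=-1$, this forces $(c,r)=(1,Q-1)$, and so $G=K^\pm_{P+1,Q}$. If $i=1$, it forces $(c,r)=(P-1,1)$, and so $G=K^\pm_{Q+1,P}$.
\end{proof}

The two claims prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
The graph $H_{e,s}$ is connected, so it belongs to $\cC(p,q,e)$ exactly when $(s,\lceil e/s\rceil)$ fits. By Lemma~\ref{lem:structure}, only these graphs need to be compared. By Lemma~\ref{lem:candidates},
\[\mu(H_{e,s})=\frac{e+\sqrt{e^2-4\omega_e(s)}}{2},\]
which is strictly decreasing in $\omega_e(s)$.
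\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The graph $H_{e,s}$ is complete bipartite exactly when $s$ divides $e$. Also, $K^\pm_{2,t}$ is isomorphic to $H_{2t,t+1}$. By Lemma~\ref{lem:structure}, every extremal graph is therefore one of the graphs occurring in the definitions of $\omega$ and $\nu$. All of these graphs belong to $\cK(p,q,e)$.

By Lemma~\ref{lem:candidates}, each of them has $\mu\ge e/2$. Maximizing $\mu$ among them is thus the same as minimizing $\mu(e-\mu)$. For $H_{e,s}$, this quantity is the integer $\omega_e(s)$. For $K^\pm_{s,t}$ with $s\ge3$, it lies strictly between the consecutive integers $\nu(s,t)-1$ and $\nu(s,t)$, and it depends only on $e$ and $\nu(s,t)$.

It follows that the best graphs of the first kind are those attaining $\omega$, and the best graphs of the second kind are those attaining $\nu$. The former are strictly better if $\omega\le\nu-1$, and the latter are strictly better if $\omega\ge\nu$. The values of the spectral radius are given by Lemma~\ref{lem:candidates}. Finally, if $K_{p,q}$ has no complete bipartite subgraph with $e$ edges, then $\nu=\infty$.
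\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spread}]
Take a bipartite graph with $n$ vertices and $e$ edges whose spectral radius is as large as possible, and let its parts have sizes $p$ and $n-p$. After its isolated vertices are deleted, it is extremal in $\cC(p,n-p,e)$. By Theorem~\ref{thm:weak} and Lemma~\ref{lem:candidates}, the maximum of $\mu$ is therefore
\[\mu^*=\frac{e+\sqrt{e^2-4\omega_1}}{2},\]
and it is attained exactly by the stated graphs. Their spread is $2\sqrt{\mu^*}$, as claimed.

Now let $M$ be the biadjacency matrix of any bipartite graph with $n$ vertices and $e$ edges. Let $\mu_1\ge\mu_2\ge\cdots$ be the eigenvalues of $MM'$, padded with zeros. They are nonnegative and sum to $e$, and $\mu_1\le\mu^*$. Hence they are majorized by $(\mu^*,e-\mu^*,0,\dots,0)$. The stated graphs have exactly these eigenvalues, since their biadjacency matrices have rank at most two.

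The energy equals $2\sum_i\sqrt{\mu_i}$, and the number of closed walks of length $2k$ equals $2\sum_i\mu_i^k$. The function $\sqrt x$ is strictly concave, and $x^k$ is strictly convex for $k\ge2$. By Karamata's inequality, the stated graphs minimize the first quantity and maximize the second. Equality forces $\mu_1=\mu^*$, so no other graph does. The minimum energy is $2\bigl(\sqrt{\mu^*}+\sqrt{e-\mu^*}\bigr)=2\sqrt{e+2\sqrt{\omega_1}}$.
\end{proof}

\end{document}
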